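\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{DETERMINING ALL MULTIPOLE MOMENTS WITH GYROSCOPES, WITHOUT EQUATORIAL SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the precession per revolution of gyroscopes on circular geodesics, given as a function of the orbital frequency, determines a stationary axisymmetric vacuum field. Equatorial symmetry is not assumed. For Weyl metrics the inverse problem reduces to a linear ordinary differential equation, and each precession curve belongs to an infinite-dimensional family of metrics. In contrast, the curve determines all the multipole moments, up to a reflection, if the current quadrupole does not vanish, or if the field is rotating and equatorially symmetric. It therefore characterizes the rotating Kerr metric, but not the Schwarzschild metric. If the direction of the precession axis is also recorded, all the moments are determined in every case.
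\end{abstract}

\newpage
\section{Introduction}

The vacuum field of an isolated, stationary and axially symmetric source is fixed by its mass and current moments $M_n$, $S_n$ \cite{ger,han,bs}, the Weyl metrics \cite{weyl} being those with $S_n=0$. One would like to know which observations fix these moments in turn. Herrera and Hern\'andez Pastora \cite{hh} proposed the precession per revolution $\Delta\phi$ of an orbiting gyroscope. For equatorial orbits of Weyl metrics they expanded it to fourth order in the inverse Weyl radius, reaching the quadrupole, and suggested using it to tell solutions apart. Multipole corrections to the precession in weak fields are treated in \cite{as,zl}.

The strongest result of this type known to us is that of Ryan \cite{ryan}. He expanded the energy and the epicyclic frequencies of circular orbits in the orbital frequency, and showed that the coefficients give the moments one after another. This theorem and its extensions \cite{sa,ll} assume equatorial symmetry, which sets half of the moments to zero from the start. Without that symmetry the orbits leave the equatorial plane \cite{dm}. Fransen and Mayerson \cite{fm} computed the first effects of $S_2$ and $M_3$ on such orbits, and found that these moments enter the energy only quadratically. We know of no uniqueness result to all orders in this situation.

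Our purpose is to obtain such results for gyroscopes. We use the method of Rindler and Perlick \cite{rp}, and we take from Ryan the idea of expanding in the orbital frequency $\omega$. The function $\Delta\phi(\omega)$, which we call the precession curve, is coordinate independent; it is $2\pi$ times the invariant studied in \cite{dolan}.

Section 2 gives exact expressions for the precession off the equatorial plane. In Section 3 we find all the Weyl metrics with a given curve (result I). In Section 4 we show that the curve and the precession axis always determine the moments (II), and that the curve alone does so if $S_2\neq0$ (III) or if the field is rotating and equatorially symmetric (IV). Section 5 contains examples and checks, and the last section a discussion.

\section{The space-time and the precession of the gyroscope}

\subsection{The stationary axisymmetric metrics}

The line element is
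\begin{equation}
ds^2=-f(dt-w\,d\phi)^2+f^{-1}\left[e^{2\Gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right],
\qquad f=e^{2\Psi}.
\end{equation}
In terms of the plane vectors ${\bf a}=\rho(\Psi_{,\rho},\Psi_{,z})$ and ${\bf b}=\frac12f(w_{,\rho},w_{,z})$, the function $\Gamma$ obeys
\begin{equation}
\rho\Gamma_{,\rho}=a_\rho^2-a_z^2-b_\rho^2+b_z^2,\qquad
\rho\Gamma_{,z}=2(a_\rho a_z-b_\rho b_z).
\label{gam}
\end{equation}
The Ernst potential \cite{ernst} is $E=f+i\chi$, with $f^2(w_{,\rho},w_{,z})=\rho(-\chi_{,z},\chi_{,\rho})$. It satisfies $f\nabla^2E=\nabla E\cdot\nabla E$, the operators being those of Euclidean space. We write $E=e^{-2(X+iY)}$ and $\tau=\tan2Y$. Then
\begin{gather}
\nabla^2X=-4\tau\,\nabla X\cdot\nabla Y,\qquad
\nabla^2Y=2\tau\left(|\nabla X|^2-|\nabla Y|^2\right),
\label{field}\\
\begin{gathered}
\Psi=-X+\tfrac12\ln\cos2Y,\qquad {\bf a}=-\rho(\nabla X+\tau\nabla Y),\\
{\bf b}=\rho\,(Y_{,z}-\tau X_{,z},\;-Y_{,\rho}+\tau X_{,\rho}).
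\end{gathered}
\label{ab}
\end{gather}

Asymptotic flatness is understood as in \cite{fhp,fch}. With $r^2=\rho^2+z^2$ and $\xi=(1-E)/(1+E)=\tanh(X+iY)$, the function $r\xi$ is analytic in $\rho^2/r^4$ and $z/r^2$ at infinity, where $w$ and $\Gamma$ vanish. The mass $M=M_0$ is positive and $S_0=0$. A ``space-time'' will always be a solution of this kind, considered in a neighbourhood of infinity. We choose the origin so that $M_1=0$, and units so that $M=1$. Nothing is lost by the latter choice, since the precession curve gives the mass through $\Delta\phi\sim3\pi(M\omega)^{2/3}$ as $\omega\to0$.

We use the following result of \cite{fhp}: if $\xi=\sum m_nz^{-n-1}$ on the upper half of the axis, then $M_n+iS_n-m_n$ is a polynomial in the $m_l$, $\bar m_l$ with $l<n$. Now
\begin{equation}
X+iY=\sum_{n\geq0}\frac{H_n(z/r)}{r^{n+1}},
\label{H}
\end{equation}
where $H_n$ is a polynomial with the parity of $n$. Equations (\ref{field}) fix $H_n$ in terms of the preceding ones, up to a multiple of the Legendre polynomial $P_n$. Hence $H_n=(M_n+iS_n)P_n+\cdots$, the dots being polynomial in the moments of order less than $n$.

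\subsection{An equivalent set of moments}

Let $u=1/\rho$ and $D=u\,d/du=-\rho\,d/d\rho$, and let $D^{-1}u^n=u^n/n$ for $n>0$. By (\ref{H}) and the implicit function theorem, the equation $X_{,z}=0$ defines for large $\rho$ a curve $C$, given by $z=z_0(\rho)=O(u^2)$, with $z_0$ even and analytic in $u$. This curve will replace the equator. Along it we have four convergent series,
\begin{equation}
\begin{aligned}
X|_C&=u+\sum_{n=2,4,\dots}\lambda_nu^{n+1}, &\qquad
k\equiv\rho Y_{,z}|_C&=\sum_{n=1,3,\dots}k_nu^{n+1},\\
y\equiv Y|_C&=\sum_{n=2,4,\dots}y_nu^{n+1}, &
s\equiv\frac{dz_0}{d\rho}&=\sum_{n=3,5,\dots}s_nu^n,
\end{aligned}
\label{data}
\end{equation}
whose parities follow from those of the $H_n$. Inserting (\ref{H}) we find
\begin{equation}
\begin{aligned}
\lambda_n&=P_n(0)M_n+\cdots, &\qquad k_n&=P_n'(0)S_n+\cdots,\\
y_n&=P_n(0)S_n+\cdots, & s_n&=-(n-1)P_n'(0)M_n+\cdots,
\end{aligned}
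\label{tri}
\end{equation}
with the same meaning of the dots. In particular $k_1=S_1$ and $y_2=-S_2/2$. None of the numerical factors in (\ref{tri}) vanishes. Thus the coefficients in (\ref{data}), which we call the \emph{parameters}, and the moments determine each other polynomially. When all parameters vanish we have the Curzon metric.

The reflection $z\to-z$ replaces $X(z)$, $Y(z)$ by $X(-z)$, $-Y(-z)$. It reverses $s$ and $y$ and preserves the other two series. A space-time is therefore equatorially symmetric if and only if $s=y=0$. It is static if and only if $k=y=0$; otherwise we call it rotating.

\subsection{Precession on circular geodesics}

We orient $\phi$ so that the gyroscopes have $\omega>0$. Following \cite{rp}, we put $\phi=\phi'+\omega t$ and bring the metric to the form $-e^{2\Phi}(dt-\omega_\phi d\phi')^2+h_{ij}dx^idx^j$. Here $h_{\rho\rho}=h_{zz}=e^{2\Gamma}/f$, $h_{\phi\phi}=\rho^2e^{-2\Phi}$, and
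\begin{equation}
\begin{gathered}
e^{2\Phi}=f(1-\omega w)^2(1-V^2),\qquad V\equiv\frac{\rho\,\omega}{f(1-\omega w)},\\
\omega\,e^{2\Phi}\omega_\phi=f(1-\omega w)-e^{2\Phi}.
\end{gathered}
\label{can}
\end{equation}
A point at rest in the rotating frame follows a geodesic when $\nabla\Phi=0$, that is, when
\begin{equation}
(1+V^2)\,{\bf a}-2V\,{\bf b}=(V^2,0).
\label{geo}
\end{equation}
Relative to that frame a gyroscope turns at the proper rate $\Omega=e^{2\Phi+\Psi-\Gamma}|\nabla\omega_\phi|/2\rho$, about an axis lying in the $(\rho,z)$ plane and perpendicular to $\nabla\omega_\phi$. The precession per revolution is $\Delta\phi=2\pi(1-F)$, with $F=\Omega e^\Phi/\omega$ \cite{rp}. On a geodesic, (\ref{can}) gives $e^{2\Phi}\nabla\omega_\phi=2({\bf a}-V{\bf b})/V$. Eliminating ${\bf a}$ with (\ref{geo}), we obtain
\begin{equation}
F=e^{-\Gamma}\,\frac{\sqrt{1-V^2}}{1+V^2}\;|{\bf q}|,\qquad
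{\bf q}=(1,0)+\frac{1-V^2}{V}\,{\bf b}.
\label{F}
\end{equation}

As shown in the next subsection, the distant circular geodesics form a family $z=z(\rho)$. A prime will denote $d/d\rho$ along it. The angle between the precession axis and the normal to the surface swept out by the orbits is
\begin{equation}
\alpha=\arctan z'-\arctan(q_z/q_\rho).
\label{alpha}
\end{equation}
Both directions lie in the rest space of the gyroscope, so $\alpha$ is a second local observable.

Let us define
\begin{equation}
\begin{gathered}
p=\frac{V^2}{1+V^2},\qquad g=\frac{b_z}{V},\\
A=\rho\Psi'=a_\rho+z'a_z,\qquad B=\tfrac12fw'=b_\rho+z'b_z.
\end{gathered}
\end{equation}
The $z$ component of (\ref{geo}) reads $a_z=2pg$. From (\ref{gam}) and (\ref{can})--(\ref{F}) we then have the exact relations
\begin{gather}
(1+V^2)A-2VB=V^2,\qquad \frac1\omega=w+\frac{\rho}{fV},
\label{e1}\\
\rho\Gamma'=A^2-B^2+(V^2-4p^2)(1+z'^2)\,g^2,
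\label{e2}\\
{\bf q}=\left(1+(1-V^2)(B/V-gz'),\;(1-V^2)g\right).
\label{e3}
\end{gather}

\subsection{Form of the expansions}

Give $\lambda_n$ and $s_n$ the \emph{weight} $2n$, and $k_n$ and $y_n$ the weight $2n+1$. Then $k_1,\lambda_2,y_2,s_3,k_3,\dots$ have weights $3,4,5,6,7,\dots$, with exactly one parameter for each weight. Put $u=\epsilon^2$. We call a formal series \emph{regular} if each of its terms has the form
\begin{equation}
\text{constant}\times(\text{monomial in the parameters})\times\epsilon^{\,\text{weight}+2i},
\qquad i=0,1,\dots,
\end{equation}
and we call $i$ the \emph{level} of the term. Products and the operator $D$ preserve regularity.

Set $z=z_0+\rho\zeta$, so that
\begin{equation}
\rho\,\partial_z=\partial_\zeta,\qquad \rho\,\partial_\rho=-D-(s+\zeta)\partial_\zeta.
\label{ops}
\end{equation}
By (\ref{data}), $X/\epsilon^2$, $Y/\epsilon$ and their first $\zeta$ derivatives are regular at $\zeta=0$. Equations (\ref{field}), written for these two functions, contain only non-negative integer powers of $u$ and can be solved for the second $\zeta$ derivatives. Hence all the Taylor coefficients in $\zeta$ are regular, and so are those of ${\bf a}/\epsilon^2$ and ${\bf b}/\epsilon$.

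Equation (\ref{geo}), divided by $u$, reduces at $\epsilon=0$ to
\[
(1+\zeta^2)^{-3/2}(1,\zeta)=\left((V/\epsilon)^2,0\right).
\]
The root $\zeta=0$, $V/\epsilon=1$ is non-degenerate. The implicit function theorem gives the announced family of orbits, analytic in $\epsilon$, and shows that $\zeta$ and $V/\epsilon$ are regular. By (\ref{F})--(\ref{e3}), so are $\omega/\epsilon^3$, $\alpha$ and
\[
L\equiv\ln F.
\]

Finally we replace $\epsilon$ by the observable $v$ defined by
\begin{equation}
\omega=v^3e^{-2v^2}(1-v^2)^{-1/2}.
\end{equation}
It equals $\epsilon$ for the Curzon metric. In general $v/\epsilon$ is regular with constant term 1, so $L$ and $\alpha$ are regular series in $v$ as well. The precession curve determines the Taylor coefficients of $L(v)$.

\section{The Weyl metrics}

For a static field ${\bf b}=0$. The orbits lie on $C$, and $A=p$. Our equations become
\begin{equation}
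\begin{gathered}
F=e^{-\Gamma}\sqrt{(1-p)(1-2p)},\qquad \omega^2=\frac{e^{4\Psi}\,p}{\rho^2(1-p)},\\
\rho\Psi'=p,\qquad\rho\Gamma'=p^2,\qquad\tan\alpha=s.
\end{gathered}
\label{stat}
\end{equation}
The first is the equatorial formula of \cite{hh}, now valid along $C$. The shape of $C$ has dropped out of $F(\omega)$, which depends only on the function $\Psi|_C=-X|_C$.

This dependence can be inverted exactly. Differentiating (\ref{stat}) gives
\begin{align*}
d\ln F&=-p^2\,d\ln\rho-\frac{(3-4p)\,dp}{2(1-p)(1-2p)},\\
d\ln\omega&=\frac{dp}{2p(1-p)}-(1-2p)\,d\ln\rho.
\end{align*}
Eliminating $\rho$ leaves the Riccati equation $\frac32dp=p^2\,d\ln\omega-(1-2p)\,d\ln F$. With $x=\omega^{2/3}$ and $p=-xW_{,x}/W$ it becomes linear:
\begin{equation}
xW_{,xx}+W_{,x}=\frac23\,\frac{F_{,x}}{F}\,\left(W+2xW_{,x}\right).
\label{lin}
\end{equation}
Since $p$ is analytic in $x$ and vanishes at $x=0$, we need the analytic solution with $W(0)=1$. It is unique, because both indices of (\ref{lin}) at $x=0$ are zero. Once $p$ is known, the expression for $d\ln\omega$ gives $\rho$ by a quadrature, with $\rho p\to1$ at infinity, and (\ref{stat}) gives $\Psi|_C$. If $\alpha$ is known, one more quadrature gives $z_0$.

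It remains to see which curves $C$ can occur. Take any convergent series $X|_C$ and $z_0$ of the form prescribed in Section 2.2. Use the inverted coordinates $\tilde\rho=\rho/r^2$, $\tilde z=z/r^2$, in which $\tilde X=rX$ is harmonic if and only if $X$ is. On $C$,
\[
\tilde\rho=\frac{u}{1+u^2z_0^2},\qquad
\tilde z=\frac{u^2z_0}{1+u^2z_0^2},\qquad
\tilde X=\sqrt{1+u^2z_0^2}\;\frac{X|_C}{u}.
\]
By parity, $\tilde z=O(\tilde\rho^4)$ and $\tilde X$ are analytic functions of $\tilde\rho^2$. So $C$ generates an analytic surface of revolution through the origin, carrying analytic values of $\tilde X$. The condition $X_{,z}=0$ becomes
\[
\left(1-\frac{\tilde z^2}{\tilde\rho^2}\right)\tilde X_{,\tilde z}
-\frac{\tilde z}{\tilde\rho^2}\left(2\tilde\rho\,\tilde X_{,\tilde\rho}+\tilde X\right)=0.
\]
Its coefficients are analytic on the surface, and it prescribes a transversal derivative. The Cauchy--Kovalevskaya theorem gives a unique harmonic $\tilde X$ near the origin with these data, and uniqueness makes it axisymmetric. Then $\Psi=-\tilde X/r$ defines an asymptotically flat Weyl metric with the given $X|_C$ and $z_0$. We have proved the following.

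\medskip\noindent
{\bf I.} {\it Two Weyl metrics have the same precession curve if and only if they have the same function $\Psi|_C(\rho)$, which is recovered from the curve by (\ref{lin}). The Weyl metrics sharing a curve are in one-to-one correspondence with the convergent even series $z_0=O(u^2)$. Exactly one of them is equatorially symmetric.}
\medskip

By (\ref{tri}), any finite number of the moments $M_3,M_5,\dots$ may thus be given arbitrary values without changing the curve. The energy per unit mass of the orbits, $e^\Psi(1-V^2)^{-1/2}$, also depends only on $\Psi|_C$, so it has the same degeneracy.

\section{The stationary metrics}

Write $L=L^0+R$, where $L^0$ is obtained from $L$ by setting $s=y=0$. We already know three properties of the expansions in $v$:
\begin{itemize}
\item[(a)] They are regular. In particular, a monomial multiplies only powers of $v$ that have the parity of its weight and are not lower than its weight.
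\item[(b)] By reflection, $L$ is even and $\alpha$ is odd in $(s,y)$.
\item[(c)] By (\ref{stat}), the terms of $L$ that contain neither $k$ nor $y$ contain no $s$, and have level at least 1.
\end{itemize}
We now calculate levels 0 and 1 for the simplest monomials.

\subsection{The symmetric terms}

For given functions $\Psi(\rho)$ and $B(\rho)$, let ${\cal L}[\Psi,B]$ be the value of $\ln F$ at frequency $\omega$ that follows from (\ref{F}) and (\ref{e1})--(\ref{e3}) with $g=0$. Then $L^0={\cal L}[-X|_C,k]$.

We vary ${\cal L}$ about the Curzon metric, where $A=u$, $V^2=u/(1-u)$ and $d\ln F/d\ln\omega=-u-2u^2+O(u^3)$. Let $\beta=\delta B/V$. At fixed $\rho$ we have $\delta A=-D\,\delta\Psi$, and
\begin{align*}
\delta\ln V&=\frac{\delta A/2u-\beta}{1-u},\qquad\qquad
\delta\Gamma=-2D^{-1}(u\,\delta A),\\
\delta\ln F&=-\delta\Gamma-\left(3u+2u^2+O(u^3)\right)\delta\ln V+(1-V^2)\beta,\\
\delta\ln\omega&=\delta\ln V+2\,\delta\Psi+O(u\beta).
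\end{align*}
The variation at fixed $\omega$ is $\delta\ln F-(d\ln F/d\ln\omega)\,\delta\ln\omega$. Up to relative corrections of order $u^2$, it is
\begin{equation}
\delta{\cal L}=(1+u)\beta+(1+u)D\,\delta\Psi+2u\,\delta\Psi-2D^{-1}(uD\,\delta\Psi).
\label{var}
\end{equation}
The terms of $L$ linear in the parameters are therefore
\begin{gather}
k_n\,v^{2n+1}\left[1+\tfrac12v^2+O(v^4)\right],
\label{link}\\
-(n+1)\lambda_n\,v^{2n+2}\left[1+r_nv^2+O(v^4)\right],\qquad
r_n=1+\frac{2}{(n+1)(n+2)}.
\label{linl}
\end{gather}

We shall also need the coefficient of $\beta$ when the background has $B=k$, at level 0 and to first order in $k$. At level 0 the equations are $F=1+B/V$, $V^2+2VB=A$ and $\omega=V/\rho$. They give $\delta\ln F=\beta\,[1+O(k^2/V^2)]$, $\delta\ln\omega=-\beta\,[1+O(k/V)]$ and, to first order, $d\ln F/d\ln\omega=\frac23D(k/V)$. So the term
\begin{equation}
\frac{(2D-1)k}{3V}\,\beta
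\label{vark}
\end{equation}
must be added to (\ref{var}).

\subsection{The asymmetric terms}

In this subsection we keep the terms of $R$ that are quadratic in $(s,y)$, of degree at most 2 in $(k,y)$, free of the $\lambda_n$, and of level at most 1. Their monomials are of the types $ys$, $ssk$, $yy$, $ysk$ and $sskk$. Define
\begin{equation}
h=-\rho Y_{,\rho}|_C=Dy+sk,
\end{equation}
which is an odd series in $u$. The right-hand sides of (\ref{field}) do not contribute to this accuracy, and (\ref{ops}) gives
\[
X=u-\tfrac12u\zeta^2+\cdots,\qquad
Y=y+k\zeta-\tfrac12\left[Dh+s(D+1)k\right]\zeta^2+\cdots .
\]
From (\ref{ab}) and $a_z=2pg$ we get, to first degree in $(k,y)$,
\begin{equation}
g=\frac{h-2uy}{V},\qquad \zeta=2g,\qquad z'=s+2(1-D)g.
\label{g}
\end{equation}
The corrections to $g$ of second degree are products of $g$ with $k$ or $Dk$. On the orbit, $\Psi$ and $B$ differ from $-X|_C$ and $k$ by
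\[
\delta\Psi=2ug^2-y^2,\qquad
\delta B=-2g\left[Dh+s(D+1)k-2uy\right]+Vgz'.
\]
These differences are quadratic in $(s,y)$, so their effect is given by the first variation (\ref{var}), (\ref{vark}). The explicit appearances of $g$ in (\ref{e2}) and (\ref{e3}) add to $\ln F$ the amount
\[
D^{-1}(ug^2)-(1-u-k/V)\,gz'+\tfrac12(1-2u)g^2 .
\]
Since $\delta\Psi$ already has level 1, the sum is
\begin{align*}
R\simeq{}&D(2ug^2-y^2)-\frac{2(1+u)g}{V}\left[Dh+s(D+1)k-2uy\right]\\
&+\left[2u+\frac{2(D+1)k}{3V}\right]gz'+\tfrac12(1-2u)g^2+D^{-1}(ug^2)+R_* .
\end{align*}
Here $R_*$ collects the level 1 corrections, linear in $k$, to the term in $gs$. They come from its coefficient, from $g$ itself, and from expressing $\rho$ through $v$. Because $g=h/V$ at level 0, $R_*$ is trilinear in the Taylor coefficients of $h$, $s$ and $k$, with the same powers of $u$ as the product $hsk$. We need nothing more about it.

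Substituting (\ref{g}) and $V^2=u/(1-u)$, and now writing $u=v^2$, we arrive at
\begin{equation}
\begin{aligned}
R\simeq{}&\frac hu\left[\frac h2-2Dh-\frac43\,s(D+1)k\right]+2v\,sh\\
&+\frac92h^2+D^{-1}(h^2)+4y\,Dh+\frac23\,ys\,(4D+7)k+R_* .
\end{aligned}
\label{R}
\end{equation}
In particular, $L$ contains the terms
\begin{gather}
2(n+1)\,y_ns_m\,v^{2n+2m+3}\left[1+O(v^2)\right],
\label{ys}\\
y_ny_l\,v^{2n+2l+2}\left[-c_{nl}+d_{nl}v^2+O(v^4)\right].
\label{yy}
\end{gather}
With $N=n+1$ and $K=l+1$, the constants are
\[
c_{nl}=NK(2N+2K-1),\qquad d_{nl}=9NK+\frac{2NK}{N+K}+4(N^2+K^2),
\]
both to be halved when $n=l$. The two coefficients in (\ref{yy}) have opposite signs, whereas those in (\ref{linl}) have the same sign. This is what will separate the $y_n$ from the $\lambda_n$.

\subsection{Moments from the curve and the axis}

At level 0 and to first order in the parameters, (\ref{alpha}) and (\ref{g}) give $\alpha=z'-g=s+(1-2D)g$. The corresponding terms of $\alpha$ are
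\begin{equation}
s_n\,v^{2n},\qquad -2n(n+1)\,y_n\,v^{2n+1}.
\label{lina}
\end{equation}
Each parameter is the leading term of one of the expressions (\ref{link}), (\ref{linl}), (\ref{lina}). Consider the Taylor coefficient of $L$ or $\alpha$ in which that leading term occurs. By (a) and (b), and since no weight is less than 3, the rest of this coefficient is a polynomial in parameters of lower weight. The parameters can thus be found in order of increasing weight.

\medskip\noindent
{\bf II.} {\it The functions $\Delta\phi(\omega)$ and $\alpha(\omega)$, for small $\omega$ and one sense of revolution, determine all the moments $M_n$, $S_n$ of any space-time. In units of the mass, each moment is a polynomial in finitely many of their Taylor coefficients in $v$.}

\subsection{Moments from the curve alone}

Suppose now that only $L$ is known. Since $R=O(v^{10})$, the coefficients of $v^3$, $v^6$ and $v^7$ give $k_1$, $\lambda_2$ and $k_3$. We continue in steps $j=4,5,\dots$ At the start of step $j$, the $\lambda_n$, $k_n$ with $n<j$ and the $y_n$, $s_n$ with $n<j-2$ are known.

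For even $j$ we use the coefficients of $v^{2j+2}$ and $v^{2j+4}$. By (a) and (b), a monomial contributing to them has even weight at most $2j+4$ and is even in $(s,y)$. Those that contain an unknown are
\[
\lambda_j,\qquad y_2y_{j-2},\qquad \lambda_{j+2},\qquad \lambda_2\lambda_j,\qquad s_3s_{j-1}.
\]
The last three have weight $2j+4$ and are excluded by (c). So we have two linear equations for $\lambda_j$ and $y_2y_{j-2}$. By (\ref{linl}) and (\ref{yy}) their determinant is
\begin{equation}
-(j+1)\left(d_{2,j-2}+r_j\,c_{2,j-2}\right)\neq0 .
\end{equation}

For odd $j$ we use the coefficients of $v^{2j+1}$ and $v^{2j+3}$. The monomials now have odd weight at most $2j+3$, and the only ones that contain an unknown are $k_j$ and $y_2s_{j-2}$. By (\ref{link}) and (\ref{ys}) the determinant is 6.

Step 4 yields $y_2^2=S_2^2/4$ for every space-time. If this number is not zero, choosing the sign of $y_2$ amounts to choosing the direction of the $z$ axis. Every later step then has a unique solution.

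\medskip\noindent
{\bf III.} {\it The precession curve always determines $|S_2|$. If $S_2\neq0$, it determines all the moments: the only space-times with that curve are the given one and its mirror image.}

\subsection{Equatorially symmetric fields}

Result III does not cover the Kerr metric. Let us therefore take an arbitrary space-time, and assume that its curve equals that of an equatorially symmetric one, whose series is $L^*$. Then
\begin{equation}
R=L^*-L^0 .
\label{diff}
\end{equation}
The right-hand side is the difference of two series of the symmetric type. If their parameters differ, let $j$ be the lowest index at which they do. By (\ref{link}), (\ref{linl}) and the count of monomials just made, there are two possibilities:
\begin{itemize}
\item[(A)] $j$ is odd, and $R$ begins with $v^{2j+1}$;
\item[(B)] $j$ is even, $R$ begins with $v^{2j+2}$, and its coefficients of $v^{2j+2}$ and $v^{2j+4}$ have the same sign.
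\end{itemize}
The leading exponent is congruent to 3 modulo 4 in (A), and to 2 in (B).

We shall deduce that $y=sk=0$. Suppose otherwise. Let $u^N$ be the lowest power that occurs in either $y$ or $sk$, and let $u^m$ be the lowest power in $s$, with $m=\infty$ if $s=0$. The exponent $N$ is odd, and so is $m$ when finite. Write
\[
y=\eta\,u^N+O(u^{N+2}),\qquad h=h_0\,u^N+O(u^{N+2}).
\]
Every non-zero $y_n$, and every non-zero product $s_nk_l$, has weight at least $2N-1$.

First we bound the terms left out of (\ref{R}), using (a)--(c). A monomial of $R$ of even weight is divisible by one of type $yy$, $ysk$ or $sskk$. A monomial of odd weight is divisible by one of type $ys$, $ssk$ or $yyk$. In each case the quotient has even weight, so it is either 1 or of weight at least 4. Terms of level 2 or more also carry an extra $v^4$. Hence the error in (\ref{R}) is
\begin{equation}
\begin{aligned}
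&O(v^{4N+2})&&\text{in the part even in }v,\\
&O(v^{2m+2N+3})+O(v^{4N+1})&&\text{in the part odd in }v.
\end{aligned}
\end{equation}
There are three cases.

\smallskip
\emph{Case $N\leq m$.} Here $sk=O(u^{N+2})$, so $\eta\neq0$. With $n=N-1$,
\[
R=\eta^2v^{4N-2}\left(-c_{nn}+d_{nn}v^2\right)+O(v^{4N+1}).
\]
The leading exponent excludes (A), and the signs exclude (B).

\smallskip
\emph{Case $N\geq m+2$, $h_0\neq0$.} The even part of $R$ is $O(v^{4N-2})$, and $4N-2>2m+2N+1$. So $R$ begins with $2s_mh_0\,v^{2m+2N+1}$. This exponent is congruent to 1 modulo 4, which excludes both (A) and (B).

\smallskip
\emph{Case $N\geq m+2$, $h_0=0$.} The leading terms of $Dy$ and $sk$ cancel. If $k_J$ is the first non-zero coefficient of $k$, then $N=m+J+1$ and $s_mk_J=-N\eta\neq0$. By (\ref{R}), the even part of $R$ is
\begin{equation}
-\tfrac23N(4J+11)\,\eta^2\,v^{4N}+O(v^{4N+2}),
\label{third}
\end{equation}
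and $R$ as a whole is $O(v^{2m+2N+3})$. By (A) and (B), $j\geq m+N+1$. Thus the $k_n$ of $L^*$ and $L^0$ agree for $n<m+N+1$, and both sequences begin with $k_J$.

A non-zero monomial of even weight that contains one of the later $k_n$ must contain a second factor $k_l$. Its weight is then at least $(2m+2N+3)+(2J+1)=4N+2$. Below this order, the even part of (\ref{diff}) comes only from differences in the $\lambda_n$. By (\ref{linl}), such a contribution begins with $v^{2n+2}$ for some even $n$. It cannot begin with $v^{4N}$, and this contradicts (\ref{third}).

\smallskip
So $y=0$, and either $s=0$ or $k=0$: the space-time is equatorially symmetric or static. In both cases $R=0$, so its $\lambda_n$ and $k_n$ are those of $L^*$. If the symmetric space-time rotates, then $k\neq0$, hence $s=0$ and all the parameters agree. If it is static, so is the other one. Finally, by I, every Weyl metric has the curve of a symmetric Weyl metric. We conclude:

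\medskip\noindent
{\bf IV.} {\it A rotating, equatorially symmetric space-time is the only space-time, symmetric or not, with its precession curve. A space-time with the curve of a Weyl metric is itself a Weyl metric, and so belongs to the family described in I.}

\section{Some examples}

\subsection{Schwarzschild metric}

Here $F=\sqrt{1-3x}$, with $x=\omega^{2/3}$. The solution of (\ref{lin}) is $W=1-x$, so $p=x/(1-x)$. By I, infinitely many Weyl metrics have exactly this curve.

Their first moments are easily found. An octupole gives $z_0=-\frac32M_3u^2+\cdots$ and adds $\frac98M_3^2$ to $\lambda_6$, leaving $\lambda_2$ and $\lambda_4$ unchanged. For dimensional reasons $M_3^2$ does not occur in $H_6$. Since $P_6(0)=-5/16$, these metrics have, with the mass restored,
\begin{equation}
M_2=M_4=0,\qquad M_3,\ M_5\ \text{arbitrary},\qquad M_6=\frac{18}{5}\,\frac{M_3^2}{M}.
\end{equation}

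As a check, $\lambda_6$ contributes $\frac{11}{3}\lambda_6x^7$ to the orbital energy ${\cal E}$ at leading order. The octupole therefore contributes $-\frac{77}{4}M_3^2x^7$ to $-\omega\,d{\cal E}/d\omega$, in agreement with Eq.~(5) of \cite{fm}.

\subsection{Kerr metric}

Eliminating the radius from the known expressions \cite{rp,hh} gives
\begin{equation}
F^2=1-3\left(\frac{M\omega}{1-a\omega}\right)^{2/3}+\frac{2a\omega}{1-a\omega}.
\end{equation}
By IV, when $a\neq0$ no other space-time has this curve, even if arbitrary odd mass moments and even current moments are allowed. For $M=1$, the part of $\ln F$ linear in $a$ is $av^3(1+\frac12v^2+\cdots)$, as (\ref{link}) requires.

\subsection{Two fields without equatorial symmetry}

For a source with $S_2$ and $M_3$, equation (\ref{g}) places the orbits at
\[
\frac z\rho=\frac{z_0}{\rho}+2g+\cdots
=-3S_2\,\omega^{5/3}-\tfrac32M_3\,\omega^2-4S_2\,\omega^{7/3}+O(\omega^{8/3}),
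\]
which agrees with Eq.~(3) of \cite{fm}.

The Taub--NUT metric with a small NUT charge $\ell$ lies outside our class, but it provides a test of (\ref{R}) with $y=\ell u$. That formula predicts a correction $\ell^2(-\frac32u+9u^2)$ to $L$. For the circular geodesics of the exact metric one finds, through order $\ell^2x^2$,
\[
F^2=e^{2\Phi}\left[1+\ell^2(-3x+21x^2)\right],\qquad e^{2\Phi}=1-3x-6\ell^2x^2 .
\]
The correction is thus $\ell^2(-\frac32x+\frac{15}{2}x^2)$. Since $u=x+x^2+\cdots$, the two results coincide.

\section{Conclusions}

The link between precession and multipole moments proposed in \cite{hh} has been extended to all orders, to arbitrary stationary axisymmetric vacuum fields, and to orbits off the equatorial plane, in terms of observables only.

For static sources the precession curve determines exactly the potential along the orbits, and nothing about the height of the orbits. Unless equatorial symmetry is known beforehand, it cannot identify the metric, not even that of Schwarzschild. For rotating sources one curve generically fixes all four sequences $M_{2n}$, $M_{2n+1}$, $S_{2n}$, $S_{2n+1}$. The reason is that the symmetric moments are already fixed by the exponents congruent to 2 and 3 modulo 4, so the other half of the coefficients is available to measure the asymmetry. The same fact allows equatorial symmetry to be deduced from the curve of a rotating source, whereas in \cite{ryan,ll} it is a hypothesis.

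We have not decided whether the curve alone suffices for a rotating, asymmetric field with $S_2=0$. Such a field is determined once the precession axis is also observed. Like Ryan's theorem, our results concern exact data, and they give no estimate of the accuracy attainable in an experiment.

\end{document}
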